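# Resonant decay of dark solitons in anharmonic traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations show that a dark soliton can decay in an anharmonic trap although the sound it emits cannot leave. We prove such decay for the one-dimensional Gross-Pitaevskii equation in the Thomas-Fermi limit $\epsilon=\hbar\omega_z/\mu\to0$, and determine its cause and rate. The cause is resonance between a harmonic of the soliton orbit and a discrete sound mode. In a general trap a resonant soliton loses a fraction of order $\epsilon^{1/3}$ of its energy in a time of order $\epsilon^{-1/3}$, according to an explicit law. This occurs in gaussian traps. There are also traps, arbitrarily close to the harmonic one in the uniform norm, in which the soliton loses all but an arbitrarily small fraction of its energy in a time of order $\epsilon^{-1/2}$. This is faster than decay by freely escaping sound.

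## I. Introduction

Dark solitons in cold, elongated Bose-Einstein condensates now survive many oscillations [1,2]. To leading order they move as particles of twice the atomic mass [3,4], and they radiate sound as they accelerate [5–7]. If the sound escapes, the decay time is of order $\epsilon^{-1}$ trap periods, where $\epsilon=\hbar\omega_z/\mu$. In a harmonic trap the sound is reabsorbed [5].

Parker, Proukakis and Adams [8] found numerically that this balance fails in gaussian and quartic traps, and suggested dephasing of the sound as the reason. Later simulations treated other models and box-like traps [9]. The linear stability of the stationary soliton has been studied in anharmonic traps [10]. For the trap $|x|$, Kanada and Misumi [11] found instability windows numerically where the soliton frequency crosses a collective mode. The closest rigorous work we know is by Holmer and Malik [12]. They justify particle dynamics and identify the emitted sound for a field coupled to the momentum density, on an infinite background and for times up to order $|\log\epsilon|$ in our units. We know of no proof of decay in a confining trap, and no quantitative law for it.

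We supply both, for solitons of finite amplitude and times up to order $\epsilon^{-1/2}$. The equation for a soliton in a background flow, and its role as a source of sound, were derived formally in Refs. [3,7,13]. Ref. [13] also relates soliton motion to the Zakharov-Shabat problem [14], which was used for stability without a trap in Ref. [15]. Our change of variables resembles the use of the Miura map for KdV solitons [16]. The new tools are an exact splitting of the energy into soliton and sound, and a conservation law that locates the soliton using only an energy bound on the sound.

Section II sets up the model and Sec. III states the results. Section IV relates them to simulations and experiments, and Sec. V discusses their scope. The three theorems are proved in the appendices.

## II. Background and model

### A. Gross-Pitaevskii equation

We measure time in $\omega_z^{-1}$, speed in the central sound speed, the potential in $\mu$, and density in its peak value. Then
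$$i\epsilon\psi_t=-\tfrac12\epsilon^2\psi''+(|\psi|^2-\rho)\psi,\qquad \rho=1-V(x).\tag{1}$$
The trap is smooth, with $V(0)=0$, $xV'(x)>0$ for $x\ne0$, and bounded derivatives of order two and higher. The Thomas-Fermi interval $J=\{\rho>0\}=(x_-,x_+)$ is bounded, so sound is confined. Schwartz data give global smooth solutions [17].

Put $\rho_\pm=\max(\pm\rho,0)$, $\sigma=|\psi|^2-\rho_+$ and $j=\epsilon\,\mathrm{Im}(\bar\psi\psi')$. The conserved energy is
$$G=\int\mathcal G\,dx,\qquad \mathcal G=\tfrac12\epsilon^2|\psi'|^2+\tfrac12\sigma^2+\rho_-|\psi|^2 .$$
The ground state $\eta>0$ minimizes $G$. The trial function $\rho_+/\sqrt{\rho_++\epsilon}$ gives $G(\eta)\lesssim\epsilon^2|\log\epsilon|$. As in Ref. [8], the initial state is
$$\psi(x,0)=\eta(x)\,[v_0-i\kappa_0\tanh(\kappa_0x/\epsilon)],\qquad \kappa_0=\sqrt{1-v_0^2},\quad 0<v_0<1 .\tag{2}$$

### B. Solitons and sound modes

Appendix A defines a soliton position $X(t)$ and velocity $\lambda(t)$. Put
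$$h=\lambda^2+V(X),\qquad \kappa=\sqrt{1-h},\qquad E=\tfrac43\kappa^3,\qquad E_0=\tfrac43\kappa_0^3 .$$
The soliton energy is $\epsilon E$. We say that the soliton *persists* on a time interval if, uniformly on that interval and locally uniformly in $y$,
$$|\psi(X+\epsilon y,t)|^2-\lambda^2-\kappa^2\tanh^2(\kappa y)\to0\qquad(\epsilon\to0).\tag{3}$$
The particle equations $\dot X=\lambda$, $\dot\lambda=-V'(X)/2$ conserve $h$. Their orbits have frequency $\omega(h)$ and angle variable $\alpha$, with $\alpha=0$ at the right turning point. Brackets $\langle\cdot\rangle$ denote the average over $\alpha$.

The sound modes are the bounded solutions of
$$-(\rho\Theta_n')'=\Omega_n^2\Theta_n\ \text{ on }J,\qquad \int_J\Theta_n^2=1,\qquad 0=\Omega_0<\Omega_1<\cdots.\tag{4}$$
This is a Legendre-type problem: $\Theta_n$ is smooth up to the edges and changes sign $n$ times. The families $\{\Theta_n\}_{n\ge0}$ and $\{\sqrt\rho\,\Theta_n'/\Omega_n\}_{n\ge1}$ are orthonormal bases of $L^2(J)$. For $n\geq1$, extend $\Theta_n$ smoothly with compact support and set
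$$M_n=\int\Theta_n\sigma\,dx,\qquad c_n=M_n+i\dot M_n/\Omega_n .$$
The energy of mode $n$ is $|c_n|^2/2$.

An orbit is *resonant* with mode $n\ge1$ if $\Omega_n=\ell\,\omega(h)$ for an integer $\ell$. Its coupling is then
$$g_n=\frac{2\kappa^3}{\Omega_n}\langle\Theta_n''(X)\cos\ell\alpha\rangle=\frac{\kappa}{\Omega_n}\langle V'(X)\Theta_n'(X)\cos\ell\alpha\rangle .\tag{5}$$
To see that the two expressions agree, average $\frac{d^2}{dt^2}\Theta_n(X)=\lambda^2\Theta_n''-V'\Theta_n'/2$ against $\cos\ell\alpha$, and use (4) and $\rho-\lambda^2=\kappa^2$.

### C. Purely harmonic traps

For $V=x^2/2$ one has $\omega=1/\sqrt2$ and $\Omega_n^2=n(n+1)/2$ [18]. Resonance would require $\ell^2=n(n+1)$, which lies strictly between consecutive squares. So no orbit is resonant. By contrast, the ratios $\Omega_n/\ell$ are dense in $(0,\infty)$, so resonant orbits are dense wherever $\omega(h)$ is strictly monotone.

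## III. Anharmonicity-induced decay

All limits are taken as $\epsilon\to0$ and are uniform for $0\le\tau\le T$.

### A. Almost complete decay in a deformed harmonic trap

Let $V$ be even and equal to $x^2/2$ on $[-L,L]$, with $L<\sqrt2$. Suppose that
$$\Omega_1=1/\sqrt2,\qquad \Omega_n/\Omega_1\notin\mathbb N\quad(n\ge2).\tag{6}$$
Then every orbit with $h<L^2/2$ is resonant with the first mode and no other. On $[-L,L]$, Eq. (4) for $\Theta_1$ is Legendre's equation of degree $\nu=(\sqrt5-1)/2$. Hence
$$\Theta_1'(x)=\Theta_1'(0)\,{}_2F_1\big(\tfrac{1-\nu}2,1+\tfrac\nu2;\tfrac12;\tfrac{x^2}2\big),$$
where we take $\Theta_1'(0)>0$. Inserting $X=\sqrt{2h}\cos\alpha$ in (5) and averaging term by term gives
$$g=\Theta_1'(0)\sqrt{h(1-h)}\;{}_3F_2\big(\tfrac{1-\nu}2,1+\tfrac\nu2,\tfrac32;\tfrac12,2;h\big)>0 .$$
Regard $g$ as a function of $E$, and define
$$\tau(E)=\int_E^{E_0}\frac{dE'}{g(E')\sqrt{2(E_0-E')}},\qquad E_L=\tfrac43(1-L^2/2)^{3/2}.\tag{7}$$

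**Theorem 1.** *Assume (6), $v_0^2<L^2/2$ and $T<\tau(E_L)$. The soliton persists for $t\le T\epsilon^{-1/2}$. At $t=\tau\epsilon^{-1/2}$, its energy $E$ converges to the inverse function of (7), and $|c_1|^2/2\epsilon-(E_0-E)\to0$.*

The loss is monotone, and all of it goes into one confined mode.

**Corollary.** *For every $\delta>0$ and $v_0\in(0,1)$ there are a trap with $\sup|V-x^2/2|<\delta$ and a number $T$ such that $E<\delta E_0$ at $t=T\epsilon^{-1/2}$, for all small $\epsilon$.*

*Proof.* Take $L=\sqrt2-\delta'$ with $\delta'$ small, so that $E_L<\delta E_0$. Consider the convex set of even traps that equal $x^2/2$ wherever $\big||x|-\sqrt2\big|\ge\delta'$. By monotonicity they differ from $x^2/2$ by less than $3\delta'$. It remains to arrange (6).

The set contains the harmonic trap, for which $\Omega_1=1$. It also contains traps with $\rho$ positive but arbitrarily small on $[\sqrt2,\sqrt2+\delta'/2]$. An odd trial function supported on this interval and its mirror image shows that $\Omega_1$ is then arbitrarily small. The frequencies are continuous along a segment of traps: after rescaling $J$, nearby weights $\rho$ have ratio close to 1, and the min-max principle applies. So $\Omega_1=1/\sqrt2$ for some trap in the set.

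Now perturb this trap evenly on a closed subinterval of $(L,x_+)$ and its mirror image. The first variations are $\delta\Omega_n^2=\int\delta\rho\,\Theta_n'^2$. If $\Theta_n'^2$ were proportional to $\Theta_1'^2$ there, then $\Theta_n'$ would be proportional to $\Theta_1'$, which has no zeros. For $n\ge2$ this contradicts $(\rho\Theta_n')''=-\Omega_n^2\Theta_n'$. Thus $V\mapsto(\Omega_1,\Omega_n)$ is a submersion. On the set $\Omega_1=1/\sqrt2$, each condition $\Omega_n/\Omega_1\in\mathbb N$ therefore defines a closed, nowhere dense subset. Baire's theorem gives (6). ∎

### B. Resonances in a general trap

Fix an orbit $h_*\in(0,1)$, with energy $E_*$ and $\omega_E=d\omega/dE$. Let $\mathcal R$ be its set of resonant modes, with orders $\ell_n$ and couplings $g_n$.

**Theorem 2.** *Let $E_0=E_*+\epsilon^{1/3}\mathcal E$ with $\mathcal E$ fixed. For any $T$ the soliton persists for $t\le T\epsilon^{-1/3}$. At $t=\tau\epsilon^{-1/3}$,*
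$$\epsilon^{-1/3}(E_0-E)\to I=\tfrac12\sum_{n\in\mathcal R}|b_n|^2,\qquad \epsilon^{-2/3}|c_n|\to|b_n| .$$
*Here $b_n=0$ for $n\notin\mathcal R$, and otherwise*
$$\frac{db_n}{d\tau}=ig_ne^{-i\ell_n\varphi},\qquad \frac{d\varphi}{d\tau}=\omega_E(\mathcal E-I),\qquad b_n(0)=\varphi(0)=0 .\tag{8}$$

Initially $I\sim\frac12\tau^2\sum g_n^2$. So a loss of order $\epsilon^{1/3}$ occurs on this time scale exactly when some $g_n$ is nonzero.

For a single coupled mode, put $\beta=\ell\omega_E$ and $w=be^{i\ell\varphi}$. Then $dI/d\tau=g\,\mathrm{Im}\,w$ and $g\,\mathrm{Re}\,w=-\beta I(\mathcal E-I/2)$, so
$$(dI/d\tau)^2=2g^2I-\beta^2I^2(\mathcal E-I/2)^2 .$$
This is the second fundamental model of resonance, known from celestial mechanics [19]. For $\mathcal E=0$ and $\beta\ne0$, the loss rises to $2|g/\beta|^{2/3}\epsilon^{1/3}$ and is then returned periodically. It saturates because the soliton detunes itself, which cannot happen in Theorem 1.

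**Theorem 3.** *Suppose that the resonant values of $h$ form a null set. For any $v_0\in(0,1)$ and $T$, the soliton persists for $t\le T\epsilon^{-1/2}$, and $E\to E_0$ there.*

This covers the harmonic trap, and every trap with analytic, nonconstant $\omega(h)$.

### C. Gaussian traps

Let $V=V_0(1-e^{-x^2/2V_0})$ with $V_0>1$. Here $\omega$ is analytic and nonconstant, so Theorems 2 and 3 both apply.

**Proposition.** *For every $v_0\in(0,1)$ there is a depth $V_0>1$ at which $\Omega_1=\omega(v_0^2)$ and $g_1\ne0$. For $v_0\le0.62$ there is also a depth at which $\Omega_2=2\omega(v_0^2)$ and $g_2\ne0$.*

*Proof.* Put $h=v_0^2$. On the orbit $V'(x)/x=1-V/V_0>1-h$, so Sturm comparison gives $\omega^2\ge(1-h)/2$. As $V_0\to1$ we have $x_+\to\infty$, and the trial functions $x$ and $x^2-x_+^2/3$ give $\Omega_1^2\le3/x_+^2$ and $\Omega_2^2\le15/x_+^2$. As $V_0\to\infty$ we have $(\Omega_1,\Omega_2,\omega)\to(1,\sqrt3,1/\sqrt2)$. Both resonances exist by continuity.

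The function $\Theta_1'$ has one sign, and $V'(X)$ has the sign of $\cos\alpha$. So (5) gives $g_1\ne0$.

For the second resonance, choose $\Theta_2'>0$ on $(0,x_+)$. Since $1-h>e^{-1/2}$, we have $\Omega_2^2=4\omega^2>1\ge V''$. Differentiating (4) gives
$$(\rho^2\Theta_2'')'=\rho(V''-\Omega_2^2)\Theta_2'<0\quad\text{on }(0,x_+).$$
As $\rho^2\Theta_2''$ vanishes at $x_+$, we get $\Theta_2''>0$. The bound on $h$ also keeps the orbit in $x^2<V_0$, where $V''>0$. Hence $V'\Theta_2'$ is even and increases strictly with $|X|$, so its $\cos2\alpha$ coefficient is positive. ∎

## IV. Relation to simulations and experiments

This section contains estimates and suggestions, not proved statements.

The main gaussian example of Ref. [8] has $V_0=2$ and $v_0=0.5$. The trial function $x^2-x_+^2/3$ gives the Rayleigh bound $\Omega_2\le1.36$. Harmonic balance for the orbit gives $2\omega\approx1.35$. The example therefore appears to lie very close to the second resonance of the Proposition. Its parameter $\epsilon=1/22.4$ gives $\epsilon^{1/3}\approx0.35$, so a large loss is natural. At larger $\mu/\hbar\omega_z$, the loss should concentrate in peaks, as a function of depth or speed, whose height and width scale as $\epsilon^{1/3}$.

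Theorem 1 suggests a test in set-ups like those of Refs. [1,2]. One keeps the centre of the trap harmonic and flattens the edges until the lowest collective mode has frequency $\omega_z/\sqrt2$. That mode should then grow together with the soliton amplitude, following (7).

## V. Discussion

In the Thomas-Fermi limit, and on the time scales considered, decay in a confining trap is governed by resonance. An isolated resonance removes a fraction of order $\epsilon^{1/3}$ of the soliton energy. A continuous family of resonant orbits can remove almost all of it. The harmonic trap has no resonances, but a deformation at the condensate edge can create such a family. That deformation is small in value, though not in slope.

The theorems are asymptotic and give no numerical threshold for $\epsilon$. They do not prove the complete disappearance seen in Ref. [8] at $\epsilon=1/22.4$. Indeed, Theorem 3 shows that in a fixed gaussian trap such a disappearance needs either finite $\epsilon$ or times much longer than $\epsilon^{-1/2}$.

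## Appendix A: Evaluation of the soliton energy

Fix a compact interval $\mathcal H\subset(0,1)$ whose interior contains the values of $h$ predicted by the theorem in question. In Theorem 1, take it inside $(0,L^2/2)$. Constants depend on $V$, $\mathcal H$ and $T$, and on a mode index only where indicated. We choose $r$ small, then $d_0$ small, then $\epsilon$ small.

A *cell* is an interval of length $\epsilon$. We write $\|\cdot\|$ for the $L^2$ norm, $\|u\|_{\rm loc}^2=\sup_{\rm cells}\epsilon^{-1}\int|u|^2$, and $\mathcal K=\epsilon^{-1}e^{-c|x|/\epsilon}$.

### 1. Variables

Let $Q=\psi$ on the window $W=[Y-5r,Y+5r]$. Across the cell adjoining each end, let $Q$ pass by a smooth cutoff from $\psi$ to a smoothly weighted average $\psi_\pm$ of $\psi$ over that cell. Beyond that cell, $Q=\psi_\pm$. The self-adjoint Zakharov-Shabat operator
$$\begin{pmatrix}-i\epsilon\partial_x&Q\\ \bar Q&i\epsilon\partial_x\end{pmatrix}$$
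has only isolated simple eigenvalues in the gap $|\lambda|<\min|\psi_\pm|$. They depend smoothly on $(t,Y)$.

We follow the eigenvalue $\lambda(t)$ that starts near $v_0$. Its eigenvector can be written $(f,\bar f)$, with $f=Re^{i\theta/2}$, $R>0$ and $\int R^2=1$. Define
$$X=\int xR^2dx,\qquad \dot Y=\lambda+X-Y,\quad Y(0)=0 .$$
With $p=\epsilon\theta'/2$ and $s=\epsilon R'/R$, the eigenvalue equation is
$$Qe^{-i\theta}=\lambda-p+is .\tag{A1}$$

On $W$ put $k=\sqrt{\rho-\lambda^2}$ and
$$m=\epsilon s'+k^2-s^2+2\lambda p-3p^2 .$$
Then (A1) gives
$$\begin{aligned}\sigma&=s^2-k^2-2\lambda p+p^2=\epsilon s'-m-2p^2,\\ Z:=\epsilon\psi'e^{-i\theta}&=-(\epsilon p'+2ps)+i\,[\epsilon s'+2p(\lambda-p)],\\ \mathrm{Im}\,Z&=\sigma+m+2\lambda p .\end{aligned}\tag{A2}$$
Expanding $2\mathcal G=|Z|^2+\sigma^2$ yields the exact identity
$$2\mathcal G=-2\epsilon s'(k^2-s^2)+\epsilon^2p'^2+4\rho p^2+m^2-4p^4+2\epsilon(p^2s)' .\tag{A3}$$
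The first term carries the soliton energy and the next three carry the sound.

Let $\chi$ be a smooth function of $|x-Y|$ that decreases from 1 at $2r$ to 0 at $3r$. Define the sound energy density, the total and local sound energies, and the sound field:
$$\mathcal S=(1-\chi)\mathcal G+\tfrac12\chi(\epsilon^2p'^2+4\rho p^2+m^2),\qquad S=\int\mathcal S,\qquad d=\|\sqrt{\mathcal S}\|_{\rm loc}^2,$$
$$U=(1-\chi)\,(\sigma,\,j/|\psi|)+\chi\,(-m,\,2\sqrt\rho\,p).$$
Here $j/|\psi|=0$ where $\psi=0$. Note that $\|U\|^2\le2S$.

Let $\Phi$ be either zero or the orthogonal projection of $U$ on the span of $(\Theta_1,0)$ and $(0,\sqrt\rho\,\Theta_1')$, both cut off to $J$. Completing squares shows that $e:=S-\frac12\|\Phi\|^2$ is the integral of
$$\tfrac12(1-\chi)\big[|(\sigma,j/|\psi|)-\Phi|^2+\epsilon^2|\psi|'^2\big]+\tfrac12\chi\big[|(-m,2\sqrt\rho\,p)-\Phi|^2+\epsilon^2p'^2\big]+\rho_-|\psi|^2 .\tag{A4}$$

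We work on a time interval where
$$h\in\mathcal H,\qquad |X-Y|\le r/2,\qquad d\le d_0 .\tag{H}$$
For small $r$, $k$ is then bounded below and varies by less than a tenth on $|x-Y|\le6r$.

### 2. The initial state

Sobolev's inequality on cells gives $|\eta-\sqrt\rho|\lesssim\sqrt{\epsilon|\log\epsilon|}$ on compact subsets of $J$. Substituting (2) then gives
$$G=\epsilon E_0+O(\epsilon^{3/2}|\log\epsilon|).\tag{A5}$$
In particular, $\psi$, $p$ and $s$ are bounded on $W$ whenever (H) holds.

In the variable $x/\epsilon$, the potential $Q_*=v_0-i\kappa_0\tanh(\kappa_0x/\epsilon)$ has the simple isolated eigenvalue $v_0$, with $f=\operatorname{sech}(\kappa_0x/\epsilon)$. We have $\|Q-Q_*\|_\infty\le Cr^2+o(1)$, so exactly one eigenvalue lies near $v_0$. The function $f$ is a quasimode with residual $O(\sqrt{\epsilon|\log\epsilon|})$. Therefore $\lambda(0)-v_0$ has this order, and the rescaled eigenfunction converges in $H^1$.

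By (A1) and (A2), $p$, $\epsilon p'$ and $m$ tend to zero in local norm on $|x|\le\Lambda\epsilon$, for each fixed $\Lambda$. Outside this region the local energy of $\psi$ is $O(e^{-c\Lambda})+o(1)$, and the first step of the next proof applies. Hence $d(0)\to0$ and $X(0)=O(\epsilon)$, so (H) holds strictly at $t=0$.

### 3. Energy splitting

**Lemma 1.** *Assume (H) and let $s_0=-k\,\mathrm{sgn}(x-X)$. Then $S\lesssim\epsilon$, the eigenvalue lies a fixed distance inside the gap, and on $W$*
$$\|p\|+\|\epsilon p'\|+\|m\|\lesssim\sqrt S,\qquad \|p\|_\infty\lesssim\sqrt d,\qquad \|s-s_0\|^2\lesssim\epsilon .\tag{A6}$$
*If $y$ lies between $X$ and $x$, then*
$$R^2(x)\lesssim e^{-c|x-y|/\epsilon}R^2(y).\tag{A7}$$
*For a fixed smooth function $u$,*
$$-\int\chi u\,\epsilon s'(k^2-s^2)\,dx=\tfrac43\epsilon\kappa^3u(X)+O(\epsilon^{3/2}).\tag{A8}$$
*For either choice of $\Phi$,*
$$d\lesssim e/\epsilon+\epsilon,\qquad \int\chi p^4\lesssim de+\epsilon^2,\tag{A9}$$
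$$(1+O(d))\,e=\epsilon(E_0-E)-\tfrac12\|\Phi\|^2+O(\epsilon^{3/2}|\log\epsilon|).\tag{A10}$$
*If $d\to0$, then (3) holds.*

*Proof.* On the two half-lines where $\chi\le2/3$, we have $\|\epsilon Q'\|_{\rm loc}\lesssim\sqrt d$ and $\|\epsilon Q'\|\lesssim\sqrt S$. Sobolev's inequality gives $|Q|^2\ge\lambda^2+c$ there.

Far to the left, $p=0$ and $s$ is a positive constant. Differentiating (A1) gives
$$\epsilon(R^2p)'=-R^2\,\mathrm{Re}(\epsilon Q'e^{-i\theta}).$$
As long as $s$ stays bounded below, this implies $|p|\lesssim\mathcal K*|\epsilon Q'|\lesssim\sqrt d$. In turn, $s^2=|Q|^2-(\lambda-p)^2$ stays bounded below. By continuity both bounds hold on the whole left half-line. The right half-line is the same, with $s<0$.

Young's inequality and (A2) now give the first two bounds of (A6) on these half-lines, and also $\|m\|_{\rm loc}\lesssim\sqrt d$. Where $\chi\ge1/3$, the same bounds follow from the definitions and Sobolev's inequality.

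The function $s$ has a zero $x_0\in W$. Put $q=m-2\lambda p+3p^2$. Then
$$\epsilon(s+k)'=-(k-s)(s+k)+q+\epsilon k' .$$
For $x\ge x_0$, as long as $s\le k/2$, this gives
$$|s+k|\le k(x_0)e^{-c(x-x_0)/\epsilon}+C\,\mathcal K*|q|+C\epsilon .$$
This bound itself keeps $s<k/2$, so it holds up to the end of $W$. The left side is symmetric. We obtain (A7), $|X-x_0|\lesssim\epsilon$, and
$$\|s-s_0\|^2\lesssim\epsilon+S,\qquad \|s-s_0\|_{L^1}\lesssim\epsilon+\sqrt S .$$
If $d\to0$, the equation $\epsilon s'=s^2-k^2+q$ gives the tanh profile, with $X-x_0=o(\epsilon)$. This is (3).

Integration by parts turns the left side of (A8) into
$$\epsilon\int\big[(\chi u)'(k^2s-s^3/3)+\chi u\rho's\big].$$
Replacing $s$ by $s_0$ costs $O(\epsilon^2+\epsilon\sqrt S)$ and leaves
$$-\tfrac23\epsilon\int\mathrm{sgn}(x-X)\,(\chi uk^3)'=\tfrac43\epsilon\kappa^3u(X).$$
With $u=1$, Eq. (A3) then gives
$$G=\epsilon E+S-2\int\chi p^4+O(\epsilon^2+\epsilon\sqrt S+\epsilon S).$$
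Since $\int\chi p^4\lesssim dS$, it follows that $S\lesssim\epsilon$. This completes (A6) and (A8).

Finally $\|\Phi\|_\infty\lesssim\sqrt\epsilon$, so (A4) gives (A9). Combining the last display with (A5) gives (A10). ∎

## Appendix B: Equations of motion

Throughout this appendix we assume (H).

### 1. Exact equations

Differentiating (A1) in time gives
$$\tfrac\epsilon2\theta_t'+s\theta_t=\dot\lambda-\mathrm{Re}(Q_te^{-i\theta}),\qquad s_t=\mathrm{Im}(Q_te^{-i\theta})-(\lambda-p)\theta_t .\tag{B1}$$
On $W$, Eq. (1) reads
$$\epsilon\psi_te^{-i\theta}=\tfrac i2(\epsilon Z'+2ipZ)-i\sigma(\lambda-p+is).$$
Also $\epsilon\sigma'=2(\lambda-p)\mathrm{Re}\,Z+2s\,\mathrm{Im}\,Z-\epsilon\rho'$. With (A2), these give
$$\tfrac\epsilon2m'+sm=-\mathrm{Re}(\epsilon\psi_te^{-i\theta})+\tfrac\epsilon2\rho' .$$
Setting $D=\theta_t-m/\epsilon$, we obtain on $W$
$$\tfrac\epsilon2D'+sD=\dot\lambda-\tfrac12\rho',\qquad 2p_t=m'+\epsilon D',\tag{B2}$$
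$$s_t+\big[(\lambda+p)s+\tfrac\epsilon2p'\big]'=-(\lambda-p)D .\tag{B3}$$

**Lemma 2.** *We have $\dot\lambda=-V'(X)/2+O(\epsilon)$, and $D$ is bounded on $|x-Y|\le3r$.*

*Proof.* By (A5), each of the two outer intervals of length $r$ in $W$ contains a point where $\epsilon\psi'$, and hence $m$, is bounded. Multiply the first equation of (B1) by $R^2$ and integrate from infinity to that point.

In $Q_t$, the terms containing $\psi''$ can be integrated by parts once. By (A5) and (A7), this gives $|D|\lesssim\epsilon^{-C}(1+|\dot\lambda|)$ at the two points. The weight $R^2$ is exponentially small there.

Now integrate $\frac\epsilon2(R^2D)'=R^2(\dot\lambda-\rho'/2)$. Integration between the two points gives the formula for $\dot\lambda$. Integration from the nearer point, with (A7), bounds $D$. ∎

### 2. The sound

**Lemma 3.** *For $n\ge1$,*
$$c_n=\int_JU_1\Theta_n+\frac i{\Omega_n}\int_JU_2\sqrt\rho\,\Theta_n'+O_n(\epsilon+S^{2/3}),\tag{B4}$$
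*and $\int_JU_1=O(\epsilon|\log\epsilon|+S^{2/3})$. Moreover $\ddot M_n+\Omega_n^2M_n=O_n(\epsilon)$, and more precisely*
$$\begin{aligned}\ddot M_n+\Omega_n^2M_n={}&2\epsilon\kappa^3\Theta_n''(X)+\int\Theta_n''\big(\Phi_1U_1+2\Phi_2U_2-\tfrac12\Phi_1^2-\Phi_2^2\big)\\&+\dot P_n+O_n(e+\epsilon^{3/2}),\end{aligned}\tag{B5}$$
*where $P_n=O_n(\epsilon^{3/2})$.*

*Proof.* The continuity equation gives $\dot M_n=\int\Theta_n'j$. On $W$,
$$\sigma+m=\epsilon s'-2p^2,\qquad j-2\rho p=\epsilon(\lambda s+ps)'-2p\,\epsilon s'+2p\sigma .$$
Against smooth weights both contribute $O(\epsilon)$, because $\|\epsilon s'\|+\|p\|+\|\sigma\|\lesssim\sqrt\epsilon$.

Away from the soliton, split the line into $|\rho|\le S^{1/3}$ and its complement. Using $(|\psi|-\sqrt{\rho_+})^2\le\min(|\sigma|,\sigma^2/\rho_+)$ and $\int\rho_-|\psi|^2\le S$, we get
$$\int(1-\chi)(|\psi|-\sqrt{\rho_+})^2\lesssim S^{2/3}.$$
This proves (B4). The bound on $\int_JU_1$ follows in the same way, since $\int\sigma$ is conserved and is initially $O(\epsilon|\log\epsilon|)$.

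The momentum balance is
$$j_t+\big(\epsilon^2|\psi'|^2+\tfrac12|\psi|^4-\tfrac14\epsilon^2(|\psi|^2)''\big)'=\rho'|\psi|^2 .$$
The function $\rho_+\Theta_n''+\rho'\Theta_n'+\Omega_n^2\Theta_n$ vanishes on $J$ and is $O_n(\rho_-)$ outside it. Hence
$$\ddot M_n+\Omega_n^2M_n=\int\Theta_n''\big(\epsilon^2|\psi'|^2+\tfrac12\sigma^2\big)+O_n\Big(\epsilon^2+\int\rho_-|\psi|^2\Big),$$
which is $O_n(\epsilon)$.

On $W$, the two forms of $\sigma$ in (A2) give
$$\sigma^2=-\epsilon s'(k^2-s^2)-\epsilon s'(m+2\lambda p+p^2)+(m+2p^2)^2 .$$
Combining this with (A3),
$$\begin{aligned}\epsilon^2|\psi'|^2+\tfrac12\sigma^2={}&-\tfrac32\epsilon s'(k^2-s^2)+\tfrac12\epsilon s'(m+2\lambda p+p^2)+4\rho p^2+\tfrac12m^2\\&+\epsilon^2p'^2-2mp^2-6p^4+2\epsilon(p^2s)' .\end{aligned}$$
We integrate this against $\chi\Theta_n''$. By (A8), the first term gives $2\epsilon\kappa^3\Theta_n''(X)+O_n(\epsilon^{3/2})$. By (A4) and (A9), the second line gives $O_n(e+\epsilon^{3/2})$.

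For the second term, (B2) and (B3) give
$$s'(m+2\lambda p+p^2)=-(2ps)_t+(ms-p^2s-\epsilon pp')'+\epsilon p'^2+\epsilon D's-2p(\lambda-p)D .$$
After integration by parts, its contribution is $\dot P_n+O_n(e+\epsilon^{3/2})$, with $P_n=-\epsilon\int\chi\Theta_n''ps$.

The remaining terms, including those weighted by $1-\chi$, are quadratic. Expanding them about $\Phi$ and using (A4) gives (B5). ∎

### 3. The soliton

Define the density and flow of the first $N\geq0$ modes by
$$\sigma_N=\sum_{1\le n\le N}M_n\Theta_n,\qquad p_N=\tfrac12\sum_{1\le n\le N}\frac{\mathrm{Im}\,c_n}{\Omega_n}\Theta_n' .$$

**Lemma 4.** *There are numbers $\delta_N\to0$ and $C^1$ functions $X_N(t)$ such that*
$$|X_N-X|+|\dot X_N-\lambda-p_N(X_N)|+|\dot\lambda+\tfrac12V'(X_N)|\le\varrho_N,$$
*where $\varrho_N=\delta_N\sqrt S+C_N(\epsilon|\log\epsilon|+S^{2/3})$.*

*Proof.* On $W$ put $K=[\rho+\sigma_N-(\lambda-p_N)^2]^{1/2}$, so that $K-k=O_N(\sqrt\epsilon)$ in $C^1$. Direct differentiation gives
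$$\begin{aligned}&K\big\{K_t+[(\lambda+p_N)K]'\big\}+(\lambda-p_N)(\dot\lambda-\tfrac12\rho')\\&\quad=\tfrac12\big\{\sigma_{N,t}+[2p_N(\rho+\sigma_N)]'\big\}+(\lambda-p_N)\big\{p_{N,t}+2p_Np_N'+\tfrac12\sigma_N'\big\}.\end{aligned}\tag{B6}$$
By (4) and Lemma 3, the right side is $O_N(\epsilon)$.

Let $s_N=-K\,\mathrm{sgn}(x-X)$ and $D_N=(\dot\lambda-\rho'/2)/s_N$. By (A6), $\|s-s_N\|^2\le C_N\epsilon$. On each side of $X$,
$$\tfrac\epsilon2(D-D_N)'+s(D-D_N)=(s_N-s)D_N-\tfrac\epsilon2D_N' .$$
Integrate inward from $Y\pm3r$, using (A7) and Lemma 2. This gives $\|D-D_N\|^2\le C_N\epsilon$ on $|x-Y|\le3r$.

Call $w$ *negligible* if $|\int\phi w|\lesssim\varrho_N$ for every $\phi$ supported in $|x-Y|\le2r$ with total variation at most 1. These test functions form a precompact set in $L^2(J)$. Their components beyond mode $N$ are therefore uniformly small, which defines $\delta_N$ up to a constant factor.

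On their support $U=(-m,2\sqrt\rho\,p)$. Lemma 3 then shows that $m+\sigma_N$ and $p-p_N$ are negligible. So are $\epsilon s'$, $\epsilon p'$, $\epsilon D'$, and any function of $L^1$ norm $O_N(\epsilon)$. Multiplication by a bounded function of bounded variation preserves negligibility. The identities
$$2s_N(s-s_N)=\epsilon s'-(m+\sigma_N)+2\lambda(p-p_N)-3p^2+p_N^2-(s-s_N)^2,$$
$$s_N(D-D_N)=-(s-s_N)D_N-(s-s_N)(D-D_N)-\tfrac\epsilon2D'$$
show in turn that $s-s_N$ and $D-D_N$ are negligible.

Let $\gamma(x-Y)$ be a smooth cutoff, equal to 1 for $|x-Y|\le r$ and supported in $|x-Y|\le2r$. Define $X_N$ by
$$\int\gamma\,(s-\hat s)\,dx=0,\qquad \hat s=-K\,\mathrm{sgn}(x-X_N).$$
Then $|X_N-X|\lesssim\varrho_N$. So $s-\hat s$ and $D-\hat D$ are also negligible, where $\hat D=(\dot\lambda-\rho'/2)/\hat s$. By (B6),
$$\hat s_t+[(\lambda+p_N)\hat s]'+(\lambda-p_N)\hat D=2K\,(\dot X_N-\lambda-p_N)\,\delta(x-X_N)+O_N(\epsilon).$$
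Subtract (B3) and integrate against $\gamma$. The total time derivative vanishes by the definition of $X_N$. Every remaining term on the left is a negligible function paired with $\gamma_t$, $\gamma'$ or $\gamma$. This bounds $\dot X_N-\lambda-p_N(X_N)$. Lemma 2 gives the last bound. ∎

Taking $N=0$ gives $\frac d{dt}(X_0-Y)=-(X_0-Y)+O(\sqrt\epsilon)$. Hence $|X-Y|\lesssim\sqrt\epsilon$, and the second condition in (H) is never the first to fail.

## Appendix C: Averaging

Evaluate $E$ and $\alpha$ at $(X_N,\lambda)$, which changes them by $O(\varrho_N)$. Lemma 4 gives
$$\dot E=-2\kappa V'p_N+O(\varrho_N),\qquad \dot\alpha=\omega(h)+p_N\,\partial_X\alpha+O(\varrho_N),\tag{C1}$$
with constants independent of $N$. The sound amplitudes satisfy
$$\frac d{dt}\big(e^{i\Omega_nt}c_n\big)=\frac i{\Omega_n}e^{i\Omega_nt}\big(\ddot M_n+\Omega_n^2M_n\big),\qquad c_n(0)=O_n(\epsilon|\log\epsilon|).\tag{C2}$$

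In each proof we stop at the first time at which (H) ceases to hold strictly. The slow variables are uniformly Lipschitz in $\tau$, by (C1) with $N=0$ and by (C2). They therefore converge along subsequences. We let $\epsilon\to0$ first and $N\to\infty$ afterwards.

A slow variable multiplied by $e^{i\Omega t}$, with $\Omega\neq0$, integrates to zero in the limit, by integration by parts. The term $\dot P_n$ drops out for the same reason.

Each proof shows that $d\to0$ and that $h$ stays inside $\mathcal H$ up to the stopping time. So (H) cannot fail before $\tau=T$, and (3) holds. Uniqueness of the limit removes the subsequences.

### 1. Proof of Theorem 1

Put $\tau=\sqrt\epsilon\,t$, $c_n=\sqrt\epsilon\,b_ne^{-i\Omega_nt}$ and $\alpha=\Omega_1t+\varphi$. Take $\Phi$ to be the projection on the first mode. By (B4) and (A10), in the limit
$$\Delta:=E_0-E-\tfrac12|b_1|^2\ge0,\qquad e/\epsilon\le2\Delta+o(1).$$

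Consider the integral in (B5) with $n=1$. Expand $U$ in modes up to $N$. The tail contributes $O(\delta_N\epsilon)$, for a sequence $\delta_N\to0$, and the constant mode contributes $o(\epsilon)$. The other terms have frequencies $\pm\Omega_1\pm\Omega_n$. By (6), none of these equals $\pm\Omega_1$, so none survives in (C2).

By (6) again, the modes $n\ge2$ average out of (C1). On these orbits $\partial_X\alpha=-\sin\alpha/\sqrt{2h}$. Using both forms of (5), we obtain
$$\frac{db_1}{d\tau}=ige^{-i\varphi}+O(\Delta),\qquad \frac{dE}{d\tau}=-g\,\mathrm{Im}(b_1e^{i\varphi}),\qquad \frac{d\varphi}{d\tau}=F(h)\,\mathrm{Re}(b_1e^{i\varphi}),$$
where $F=\langle\sin^2\!\alpha\;\Theta_1'\rangle/(2\sqrt h)$ is smooth.

The first two equations give $|d\Delta/d\tau|\lesssim\Delta$. Since $\Delta(0)=0$, Gronwall's inequality gives $\Delta\equiv0$. Thus $d\to0$ by (A9).

The remaining system is smooth. Its unique solution with $b_1(0)=0$ has constant $\varphi$, with
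$$b_1=ie^{-i\varphi}|b_1|,\qquad \frac{d|b_1|}{d\tau}=g(E),\qquad E=E_0-\tfrac12|b_1|^2 .$$
Integration gives (7). ∎

### 2. Proof of Theorem 2

Take $\Phi=0$, and let $A(t)=\sup_{t'\le t}|E-E_0|$. By (A10), $S\lesssim\epsilon A+\epsilon^{3/2}|\log\epsilon|$. Equation (C1) with $N=0$ gives
$$A\lesssim\sqrt\epsilon\,|\log\epsilon|+(1+t)\big(\sqrt{\epsilon A}+\epsilon^{3/4}|\log\epsilon|\big).$$
For $t\le T\epsilon^{-1/3}$ this yields $A\lesssim\epsilon^{1/3}$, $S\lesssim\epsilon^{4/3}$ and $d\to0$.

Put $\tau=\epsilon^{1/3}t$, $c_n=\epsilon^{2/3}b_ne^{-i\Omega_nt}$ and $\alpha=\omega(h_*)t+\varphi$. The error in (B5) is $o(\epsilon)$, so averaging (C2) gives the equation for $b_n$ in (8). It also gives $b_n=0$ for $n\notin\mathcal R$. The second equation of (C1) gives the equation for $\varphi$, and the first gives
$$I(\tau)=\sum_{n\in\mathcal R,\;n\le N}\int_0^\tau g_n\,\mathrm{Im}(b_ne^{i\ell_n\varphi})\,d\tau'+O(\delta_N)=\tfrac12\sum_{n\le N}|b_n|^2+O(\delta_N).$$
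Now let $N\to\infty$. The constant $\varphi(0)$ is removed by rotating the $b_n$.

It remains to prove uniqueness when $\mathcal R$ is infinite. Along the orbit, the vector $y=(\Theta_n,\Theta_n'/\Omega_n)e^{i\Omega_nt}$ is periodic and is bounded by a power of $\Omega_n$. It satisfies
$$\dot y=\Omega_n\begin{pmatrix}i&\lambda\\-\lambda/\rho&i\end{pmatrix}y-\begin{pmatrix}0&0\\0&\lambda\rho'/\rho\end{pmatrix}y .$$
The first matrix has determinant $-\kappa^2/\rho\ne0$. Solving for $y$ in the first term and integrating by parts repeatedly in (5) shows that $g_n$ decays faster than any power of $\ell_n$. The $\ell_n$ are distinct integers, so $\sum\ell_n^2g_n^2<\infty$. Hence (8) is a locally Lipschitz equation for $\varphi$ and the square-summable sequence $(b_n)$. ∎

### 3. Proof of Theorem 3

Take $\Phi=0$, $\tau=\sqrt\epsilon\,t$ and $c_n=\sqrt\epsilon\,b_ne^{-i\Omega_nt}$. Let $h(\tau)$ be a Lipschitz limit, and suppose that $h(\tau_0)$ is nonresonant.

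In (C1), replace each $\kappa V'\Theta_n'$, $n\le N$, by a finite Fourier sum in $\alpha$, with total error $O(\delta_N\sqrt\epsilon)$. Each phase $\ell\alpha-\Omega_nt$ that occurs has rate $\ell\omega(h)-\Omega_n+O(\sqrt\epsilon)$. These finitely many rates stay away from zero for $\tau$ near $\tau_0$. One integration by parts shows that each term contributes $O_N(\sqrt\epsilon)$.

Thus $|h(\tau)-h(\tau_0)|\lesssim\delta_N|\tau-\tau_0|$ in a neighbourhood of $\tau_0$ that depends on $N$. It follows that $h'(\tau_0)=0$.

A Lipschitz function maps the set where its derivative vanishes to a null set. The resonant values are null by assumption. So the range of $h$ is a null interval, and $h$ is constant. Finally (A10) gives $S=o(\epsilon)$, and hence $d\to0$. ∎

## References

[1] C. Becker *et al.*, Nature Phys. **4**, 496 (2008).

[2] A. Weller *et al.*, Phys. Rev. Lett. **101**, 130401 (2008).

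[3] Th. Busch and J. R. Anglin, Phys. Rev. Lett. **84**, 2298 (2000).

[4] V. V. Konotop and L. Pitaevskii, Phys. Rev. Lett. **93**, 240403 (2004).

[5] N. G. Parker, N. P. Proukakis, M. Leadbeater and C. S. Adams, Phys. Rev. Lett. **90**, 220401 (2003).

[6] D. E. Pelinovsky, D. J. Frantzeskakis and P. G. Kevrekidis, Phys. Rev. E **72**, 016615 (2005).

[7] D. C. Wadkin-Snaith and D. M. Gangardt, Phys. Rev. Lett. **108**, 085301 (2012).

[8] N. G. Parker, N. P. Proukakis and C. S. Adams, arXiv:0906.4877.

[9] H. L. C. Couto and W. B. Cardoso, arXiv:1311.2087; M. Sciacca, C. F. Barenghi and N. G. Parker, arXiv:1609.09632; T. Bland, N. G. Parker, N. P. Proukakis and B. A. Malomed, arXiv:1801.00987.

[10] D. A. Zezyulin, G. L. Alfimov, V. V. Konotop and V. M. Pérez-García, arXiv:0804.4592.

[11] K. Kanada and T. Misumi, arXiv:2612.40466.

[12] J. Holmer and N. Malik, arXiv:2611.40193.

[13] S. K. Ivanov and A. M. Kamchatnov, Chaos **32**, 113142 (2022); A. M. Kamchatnov, arXiv:2310.04001.

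[14] V. E. Zakharov and A. B. Shabat, Sov. Phys. JETP **37**, 823 (1973).

[15] P. Gérard and Z. Zhang, J. Math. Pures Appl. **91**, 178 (2009).

[16] F. Merle and L. Vega, Int. Math. Res. Not. **2003**, 735.

[17] R. Carles, Commun. Math. Sci. **9**, 937 (2011).

[18] C. Menotti and S. Stringari, Phys. Rev. A **66**, 043610 (2002).

[19] J. Henrard and A. Lemaitre, Celest. Mech. **30**, 197 (1983).
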